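\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial_r}
\newcommand{\ps}{\partial_s}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{A maximum principle for critical equivariant biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper proved that an $O(4)$-equivariant biharmonic map from $B^4(0,1)$ into
$\Sph^4$ with vanishing normal derivative cannot have an arbitrarily large
boundary angle. We give a short proof of this theorem. It rests on the
observation that the two-dimensional tension of the profile of the map obeys a
maximum principle. The proof replaces Cooper's unspecified bound by $\pi$, and we
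show that $\pi$ is optimal. We also obtain short proofs of his classification of
entire equivariant biharmonic maps, and of his theorem that every boundary angle
occurs when the normal derivative is left free.

\medskip
\noindent\textbf{Mathematics Subject Classification}\hspace{1ex}
58E20 $\cdot$ 35J40 $\cdot$ 35B50 $\cdot$ 34C11
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns (extrinsic) biharmonic maps from the critical dimension four
into the unit sphere $\Sph^4\subset\R^5$. We begin by fixing the class of maps,
and then state the results.

Biharmonic maps are the critical points of $\int|\Delta u|^2\,dx$ among
$\Sph^4$-valued maps. For smooth $u$ this means that
\begin{equation*}
\Delta^2u(x)\perp T_{u(x)}\Sph^4\quad\text{for all }x.
\end{equation*}
Following \cite{Cooper15}, to a continuous \emph{profile} $\psi$ with $\psi(0)=0$
we associate the $O(4)$-equivariant map
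\begin{equation*}
\Upsilon(\psi)(x)=\left(\frac{x}{|x|}\sin\psi(|x|),\ \cos\psi(|x|)\right)
\text{ for }x\neq0,\qquad \Upsilon(\psi)(0)=\hat e_5 .
\end{equation*}

The primary result of \cite{Cooper15} (Theorem 1.4 there, in the arXiv numbering)
says that there is a $K>0$ such that no smooth biharmonic map $\Upsilon(\psi)$ on
the closed unit ball has $\pr\psi(1)=0$ and $|\psi(1)|\geq K$. Our main purpose
is to give an elementary proof, which shows that one may take $K=\pi$.

\begin{theorem}\label{thm:main}
Suppose that $u=\Upsilon(\psi)\in C^\infty(\ol{B^4(0,1)};\Sph^4)$ is biharmonic,
with $\psi(0)=0$ and $\pr\psi(1)=0$. Then $|\psi(1)|<\pi$.
\end{theorem}

Cooper used his theorem to conclude that the equivariant biharmonic map heat flow
with such boundary data blows up, in finite or infinite time, as it has no
equilibrium to approach. That conclusion now applies as soon as
$|\psi(1)|\geq\pi$. The same angle is the threshold for the harmonic map heat flow
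from the disc into $\Sph^2$, see \cite{CDY92}. Our argument does not decide
between finite and infinite time; for finite-time blowup with other targets, see
\cite{LiuYin}.

Our second result shows that the constant cannot be lowered.

\begin{theorem}\label{thm:sharp}
For each $\theta\in(-\pi,\pi)$ there is a biharmonic map
$\Upsilon(\psi)\in C^\infty(\ol{B^4(0,1)};\Sph^4)$ with $\psi(0)=0$,
$\psi(1)=\theta$, and $\pr\psi(1)=0$.
\end{theorem}

With little extra work the method also gives the other two theorems of
\cite{Cooper15}.

\begin{theorem}[{\cite[Theorem 1.6]{Cooper15}}]\label{thm:entire}
The profile of a non-constant biharmonic map
$\Upsilon(\psi)\in C^\infty(\R^4;\Sph^4)$, with $\psi(0)=0$, is
$\psi(r)=\pm2\arctan(\lambda r)$ for some $\lambda>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{Cooper15}}]\label{thm:wind}
For each $\theta\in\R$ there is a biharmonic map
$\Upsilon(\psi)\in C^\infty(\ol{B^4(0,1)};\Sph^4)$ with $\psi(0)=0$ and
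$\psi(1)=\theta$.
\end{theorem}

The closest earlier work is \cite{Cooper15} itself, which contains the only
previous proof of the bound $K$ that we know of. There the profile is treated as
an orbit in the unstable manifold of a four-dimensional dynamical system, and is
compared with a translate of the explicit orbit $2\arctan(e^s)$. The argument
needs a local description of the unstable manifold, invariant cones, a numerical
trigonometric inequality, and a dyadic estimate up to the time at which the orbit
leaves a strip. None of these is needed here. We do take from \cite{Cooper15} the
logarithmic variable, and the remark that the expression
$2\phi''-\sin2\phi$, which appears in the equation, vanishes along the explicit
orbit and that its sign is useful. Our new step is to make this expression an
unknown, and to find a maximum principle for it.

Splitting a fourth-order ODE into lower-order equations in order to compare
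solutions is an established technique, see van den Berg \cite{vdB00}. Cooper
develops it in \cite{Cooper20} for equivariant biharmonic maps in dimension five.
Our other unknown, $r\pr\psi-\sin\psi$, comes from the first-order equation of
Belavin and Polyakov \cite{BP75}, and is a familiar variable in the study of
equivariant flows from $\R^2$ into $\Sph^2$, see for example \cite{GKT07}. The
argument at an interior maximum is the classical one for weakly coupled systems,
as in \cite{PW67}. No result from these works is used in the proofs.

The paper is arranged as follows. In Section \ref{sec:ansatz} we derive the ODE
for the profile by hand. Section \ref{sec:max} contains the maximum principle and
completes the proof of Theorem \ref{thm:main}. The remaining sections serve only
the other theorems: Theorem \ref{thm:entire} is proved in Section
\ref{sec:blowup}, and Theorems \ref{thm:sharp} and \ref{thm:wind} in Section
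\ref{sec:further}.

\medskip
\noindent\textbf{Notation.}
We write $r=|x|=e^s$ and $\phi(s)=\psi(e^s)$. Primes denote derivatives in $s$,
and
\begin{equation*}
S=\sin\phi,\qquad C=\cos\phi,\qquad p=\phi'.
\end{equation*}
The letter $c$ stands for a positive constant that may change from line to line.

\section{The equivariant ansatz}\label{sec:ansatz}

In this section we record the behavior of the profile at the origin, and the
equation that it satisfies. The latter is \cite[(3.1)]{Cooper15}.

\begin{lemma}\label{lem:ode}
Suppose that $u=\Upsilon(\psi)$, with $\psi(0)=0$, is smooth on $\R^4$ or on a
ball centered at the origin. Then $\psi$ is smooth up to $r=0$, and
$\pr^2\psi(0)=0$. Moreover, $u$ is biharmonic if and only if
\begin{equation}\label{eq:ode}
\phi''''=(4+6C^2)\phi''+6p^2(\phi''-SC)-9SC .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\psi$ to an odd function. Then
$u(t\hat e_1)=\hat e_1\sin\psi(t)+\hat e_5\cos\psi(t)$, so $\psi$ is a continuous
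lift of a smooth curve in a circle. Hence $\psi$ is smooth, and
$\pr^2\psi(0)=0$ because it is odd.

In polar coordinates $x=e^s\omega$ we have $r^2\Delta=\ps^2+2\ps+\Delta_{\Sph^3}$,
and so
\begin{equation*}
r^4\Delta^2=(\ps^2-2\ps+\Delta_{\Sph^3})(\ps^2+2\ps+\Delta_{\Sph^3})
=(\ps^2+\Delta_{\Sph^3})^2-4\ps^2 .
\end{equation*}
Since $u=(\omega S,C)$ and $\Delta_{\Sph^3}\omega=-3\omega$,
\begin{equation*}
r^4\Delta^2u=\big(\omega(S''''-10S''+9S),\ C''''-4C''\big).
\end{equation*}
This vector lies in the span of the orthonormal vectors $u$ and $(\omega C,-S)$.
Therefore, $u$ is biharmonic if and only if
\begin{equation*}
(CS''''-SC'''')-4(CS''-SC'')-6CS''+9SC=0 .
\end{equation*}
The two brackets are the imaginary parts of $e^{-i\phi}(e^{i\phi})''''$ and
$e^{-i\phi}(e^{i\phi})''$, namely $\phi''''-6p^2\phi''$ and $\phi''$.
Substituting these and $S''=C\phi''-Sp^2$ gives \eqref{eq:ode}.
\end{proof}

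We call a solution $\phi$ of \eqref{eq:ode}, on an interval $I$ that is unbounded
below, \emph{regular} if $\psi$ is smooth up to $r=0$ with
$\psi(0)=\pr^2\psi(0)=0$. If $\phi$ is regular then so is $-\phi$. By Taylor's
theorem, for a regular solution each of $\phi$, $\phi'$, $\phi''$, $S$, and $SC$
equals
\begin{equation}\label{eq:origin}
\pr\psi(0)\,e^s+O(e^{3s})\quad\text{as }s\to-\infty .
\end{equation}

\section{The maximum principle}\label{sec:max}

The aim of this section is to prove Theorem \ref{thm:main}.

\subsection*{Strategy}
The profiles of equivariant harmonic maps from the disc into $\Sph^2$ solve
$\phi'=\sin\phi$, and hence $\phi''=\sin\phi\cos\phi$. We measure the failure of
these two equations by
\begin{equation*}
a=\phi'-S\qquad\text{and}\qquad w=\phi''-SC .
\end{equation*}
Thus
\begin{equation*}
e^{-2s}w=\pr^2\psi+\frac1r\pr\psi-\frac{\sin2\psi}{2r^2}
\end{equation*}
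is the tension of the two-dimensional map with profile $\psi$. We show that its
absolute value has no positive interior maximum. This gives $a$ and $w$ a common
sign, which determines the shape of $\phi$.

First we write \eqref{eq:ode} as a system for $a$ and $w$.

\begin{lemma}\label{lem:system}
Let $P=1+4C^2+6p^2$ and $Q=4SC(p+S)$. For any smooth $\phi$ we have
\begin{equation}\label{eq:a}
a'=w-Ca\qquad\text{and}\qquad |Q|\leq P-2p^2,
\end{equation}
and \eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:w}
w''=(4+P)w+Qa .
\end{equation}
\end{lemma}

\begin{proof}
We have $a'=\phi''-Cp=w-Ca$, and
\begin{equation*}
|Q|\leq4|Cp|+4|CS|\leq(C^2+4p^2)+(4C^2+S^2)=P-2p^2 .
\end{equation*}
Subtracting $(SC)''=(2C^2-1)\phi''-4SCp^2$ from both sides of \eqref{eq:ode}
turns it into
\begin{align*}
w''&=(5+4C^2)(w+SC)+6p^2w-9SC+4SCp^2\\
&=(4+P)w+4SC(p^2-S^2),
\end{align*}
which is \eqref{eq:w}.
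\end{proof}

Next is the maximum principle. We say that a regular solution is of
\emph{positive type} if $0<a<w$ on $I$ and $e^{-2s}w$ is non-decreasing.

\begin{lemma}\label{lem:max}
Suppose that $\phi$ is a regular solution. Then either $a\equiv w\equiv0$, or one
of $\pm\phi$ is of positive type.
\end{lemma}

\begin{proof}
We set $b=e^{-2s}a$ and $\tau=e^{-2s}w$. Both change sign under
$\phi\mapsto-\phi$, and by \eqref{eq:origin} both tend to zero as $s\to-\infty$.
Lemma \ref{lem:system} gives
\begin{equation}\label{eq:btau}
b'+(2+C)b=\tau,\qquad \tau''+4\tau'=P\tau+Qb .
\end{equation}
Since $2+C\geq1$, the first equation integrates to
\begin{equation}\label{eq:kernel}
b(s)=\int_{-\infty}^sk(s,\sigma)\tau(\sigma)\,d\sigma,\quad\text{where }
0<k(s,\sigma)=e^{-\int_\sigma^s(2+C)}\leq e^{\sigma-s}.
\end{equation}
Let $M(s)=\max_{\sigma\leq s}|\tau(\sigma)|$. Since
$\int_{-\infty}^se^{\sigma-s}\,d\sigma=1$ and $\tau(-\infty)=0$,
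\begin{equation}\label{eq:bM}
|b(s)|<M(s)\quad\text{whenever }M(s)>0 .
\end{equation}

Suppose that $|\tau(s)|<M(s)$ for some $s\in I$. Then the maximum is attained at
some $\sigma<s$, and by symmetry we may assume that
$\tau(\sigma)=M(s)=M(\sigma)>0$. At $\sigma$ we have $\tau'=0$ and $\tau''\leq0$.
However, \eqref{eq:btau}, $|Q|\leq P$, and \eqref{eq:bM} give
\begin{equation*}
\tau''=P\tau+Qb\geq P(\tau-|b|)>0
\end{equation*}
at this point, a contradiction. Therefore, $|\tau|=M$ is non-decreasing.

If $\tau(s_0)=0$ for some $s_0$, then $\tau$ and $b$ vanish on $(-\infty,s_0]$,
and hence on $I$, by uniqueness for the linear system \eqref{eq:btau}. Otherwise,
we may assume that $\tau>0$, and then \eqref{eq:kernel} and \eqref{eq:bM} give
$0<b<\tau$.
\end{proof}

A solution of positive type can turn only once, and only before it reaches $-\pi$.

\begin{lemma}\label{lem:turn}
Suppose that $\phi$ is of positive type and $p(s_0)=0$. Then $p'(s_0)>0$, $p$ has
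no other zero, and $-\pi<\phi(s_0)<0$.
\end{lemma}

\begin{proof}
At any zero of $p$ we have $S=-a$, and so $p'=w+SC=w-Ca>0$. Therefore, $s_0$ is
the only zero, and $p<0$ on $(-\infty,s_0)$. Since $\phi(-\infty)=0$, this gives
$\phi(s_0)<0$. Moreover, $\sin\phi=p-a<0$ on $(-\infty,s_0]$, so $\phi$ does not
take the value $-\pi$ there.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:ode}, $\phi$ is a regular solution on $(-\infty,0]$, and
$p(0)=0$. If $a\equiv0$ then $\phi'=\sin\phi$ and $\phi(-\infty)=0$, so $\phi$
never reaches the equilibria $\pm\pi$. Otherwise, by Lemma \ref{lem:max}, one of
$\pm\phi$ is of positive type, and Lemma \ref{lem:turn} gives $|\phi(0)|<\pi$.
\qed

\section{Blowup of solutions of positive type}\label{sec:blowup}

In this section we determine the fate of solutions of positive type, and deduce
Theorem \ref{thm:entire}. The conclusion of the next lemma goes back to
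\cite[Section 4]{Cooper15}, where it is proved differently.

\begin{lemma}\label{lem:blowup}
Suppose that $\phi$ is of positive type on its maximal interval of existence
$(-\infty,T)$. Then $T<\infty$, and $\phi(s)\to\infty$ as $s\nearrow T$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:system}, $0<a<w$, and $|p|\leq1+a$ give
\begin{equation}\label{eq:twosided}
2p^2w\leq w''\leq(14+12p^2)w\leq36(1+a)^2w .
\end{equation}

Suppose that $T=\infty$. Then $w\geq ce^{2s}$ for $s\geq0$. Since $p'=w+SC$, we
have $w/2\leq p'\leq2w$ for large $s$, and $p\to\infty$. By \eqref{eq:twosided},
$w''\geq p^2p'$ for large $s$, so eventually $w'\geq p^3/4$. Then
$(w^2)'\geq p^3p'/4$, so eventually $w^2\geq p^4/25$. Thus $p'\geq p^2/10$ for
large $s$, which is impossible for a positive function on a half-line. Therefore,
$T<\infty$.

Next, we fix $s_0<T$, choose $\kappa\geq6$ with $\kappa w(s_0)\geq w'(s_0)$, and
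set $m=\kappa(1+a)$. Note that $m'=\kappa(w-Ca)>0$. By \eqref{eq:twosided}, the
function $y=mw-w'$ satisfies
\begin{equation*}
y'\geq mw'-m^2w=-my,\qquad y(s_0)\geq0 ,
\end{equation*}
so $y\geq0$ on $[s_0,T)$. Also $w'\geq2w$, because $e^{-2s}w$ is non-decreasing.
Hence
\begin{equation*}
0<w'\leq\kappa(1+a)w\quad\text{on }[s_0,T).
\end{equation*}
If $\int_{s_0}^Ta\,ds$ were finite, then $w$ would be bounded on $[s_0,T)$, and
with it $a$ and $w'$. Then $\phi$, $\phi'$, $\phi''$, and $\phi'''$ would be
bounded, contradicting the maximality of $T$. So the integral diverges, and
$\phi'\geq a-1$ gives $\phi\to\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:entire}}
Here $\phi$ is a regular solution on all of $\R$, so Lemmas \ref{lem:max} and
\ref{lem:blowup} give $a\equiv0$. The non-constant solutions of $\phi'=\sin\phi$
with $\phi(-\infty)=0$ are $\pm2\arctan(\lambda e^s)$, with $\lambda>0$.
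\qed

\section{Existence of regular solutions}\label{sec:further}

It remains to prove Theorems \ref{thm:sharp} and \ref{thm:wind}. We construct
solutions as power series, which makes the smoothness of the corresponding maps
at the origin immediate.

\begin{lemma}\label{lem:series}
There is an $\eps\in(0,1)$ with the following property. For
$|\alpha|,|\beta|\leq\eps$, exactly one odd power series
$\psi_{\alpha,\beta}=\alpha r+\beta r^3+\cdots$ gives a solution of
\eqref{eq:ode}. It converges and satisfies $|\psi_{\alpha,\beta}(r)|\leq|r|$ on
the complex unit disc, and it depends continuously on $(\alpha,\beta)$, uniformly
on this disc. The map $\Upsilon(\psi_{\alpha,\beta})$ is smooth on $B^4(0,1)$.
\end{lemma}

\begin{proof}
With $D=r\pr$, equation \eqref{eq:ode} reads
\begin{equation*}
(D^2-1)(D^2-9)\psi=N[\psi]:=N(\psi,D\psi,D^2\psi),
\end{equation*}
where
\begin{equation*}
N(x,y,z)=9(x-\sin x\cos x)-6z\sin^2x+6y^2(z-\sin x\cos x).
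\end{equation*}
The function $N$ is odd and entire, and its Taylor series begins with the cubic
$6(z-x)(y^2-x^2)$. Let $f=\sum f_kr^k$ be an odd series. Since $f$, $Df$, and
$D^2f$ have the same linear term, $N[f]$ is an odd series with no $r$ or $r^3$
term. Therefore, we have to solve
\begin{equation}\label{eq:fixed}
f=\alpha r+\beta r^3+\sum_{k\geq5}\frac{N[f]_k}{(k^2-1)(k^2-9)}\,r^k .
\end{equation}
The coefficient $N[f]_k$ involves only the $f_j$ with $j<k$, which gives
uniqueness.

For existence we use the Banach space of real odd series with norm
$\|f\|=\sum k^2|f_k|$. The norm $|f|_1=\sum|f_k|$ is submultiplicative, and
$|D^jf|_1\leq\|f\|$ for $j\in\{0,1,2\}$. Hence
\begin{equation*}
|N[f]-N[g]|_1\leq c\rho^2\|f-g\|\quad\text{whenever }\|f\|,\|g\|\leq\rho\leq1 .
\end{equation*}
We fix $\rho$ with $c\rho^2\leq1/2$, and set $\eps=\rho/20$. Since
$k^2\leq(k^2-1)(k^2-9)$ for $k\geq5$, the right hand side of \eqref{eq:fixed}
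maps the ball $\{\|f\|\leq\rho\}$ into itself with Lipschitz constant at most
$1/2$. Its fixed point depends continuously on $(\alpha,\beta)$.

Finally, $r^{-1}\sin\psi_{\alpha,\beta}(r)$ and $\cos\psi_{\alpha,\beta}(r)$ are
even and holomorphic on the unit disc. They are thus analytic functions of
$r^2=|x|^2$, so $\Upsilon(\psi_{\alpha,\beta})$ is smooth.
\end{proof}

From now on $\psi_{\alpha,\beta}$ is continued, by \eqref{eq:ode}, to its maximal
interval of existence. By Lemma \ref{lem:ode}, for each $R>0$ in this interval
the profiles $r\mapsto\pm\psi_{\alpha,\beta}(Rr)$ give smooth biharmonic maps on
$\ol{B^4(0,1)}$. Expanding at the origin, we find
\begin{equation*}
w=\tfrac23(\alpha^3+12\beta)r^3+O(r^5).
\end{equation*}
By Lemma \ref{lem:max}, the solution is therefore of positive type whenever
$\alpha^3+12\beta>0$.

\subsection*{Proof of Theorem \ref{thm:wind}}
For $\theta=0$ we take $\psi\equiv0$. By Lemma \ref{lem:blowup}, $\psi_{0,\eps}$
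takes every positive value. If $\psi_{0,\eps}(R)=|\theta|>0$, then one of
$\pm\psi_{0,\eps}(Rr)$ is the required profile.
\qed

\subsection*{Proof of Theorem \ref{thm:sharp}}
We fix $\beta=\eps^3/12$, and write $\psi_\alpha=\psi_{\alpha,\beta}$ for
$\alpha\in[-\eps,0]$. By Lemma \ref{lem:series}, Cauchy's estimates, and
continuous dependence on the data at $r=1/2$, the function $\psi_\alpha$ and its
derivatives depend continuously on $\alpha$, locally uniformly on the interval of
existence.

For $-\eps<\alpha<0$ the solution is of positive type. It starts out decreasing
and, by Lemma \ref{lem:blowup}, tends to $\infty$, so it has a critical point
$r_\alpha>0$. By Lemma \ref{lem:turn}, this point is unique and non-degenerate,
and
\begin{equation*}
\mu(\alpha):=\psi_\alpha(r_\alpha)=\min\psi_\alpha\in(-\pi,0).
\end{equation*}
Non-degeneracy makes $\mu$ continuous on $(-\eps,0)$. We compute its limits at
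the two ends.

The profile $-2\arctan(\eps r/2)=-\eps r+\beta r^3+\cdots$ has $a=w=0$, so it
solves \eqref{eq:ode}, by Lemma \ref{lem:system}. By uniqueness it equals
$\psi_{-\eps}$. Hence
$\limsup_{\alpha\searrow-\eps}\mu(\alpha)\leq-2\arctan(\eps R/2)$ for every
$R>0$, and so $\mu(\alpha)\to-\pi$ as $\alpha\searrow-\eps$.

At the other end, $\psi_0=\beta r^3+O(r^5)$ has $\pr\psi_0(R)>0$ for every small
$R>0$. Given such an $R$, for $\alpha<0$ close to zero we have
$\pr\psi_\alpha(0)<0<\pr\psi_\alpha(R)$, and so $|\mu(\alpha)|\leq r_\alpha<R$.
Thus $\mu(\alpha)\to0$ as $\alpha\nearrow0$.

Therefore, $\mu$ takes every value in $(-\pi,0)$. The profiles
$\pm\psi_\alpha(r_\alpha r)$ realize every $\theta$ with $0<|\theta|<\pi$, and
$\psi\equiv0$ realizes $\theta=0$.
\qed

\end{document}
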